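\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Le}{\mathcal{L}_\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\bf\large A DIRECT PROOF OF THE EIGENVALUE CRITERION FOR LOCAL
PERTURBATIONS OF THE SCHR\"ODINGER OPERATOR ON THE AXIS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{center}
Abstract
\end{center}
\begin{quote}\quad
{\small We give a short proof of Gadyl'shin's criterion for an
eigenvalue to emerge under a small localized second-order
perturbation of $-d^2/dx^2$. It uses neither the perturbed resolvent
nor complex analysis. The original theorem also confines all other
eigenvalues to a half-strip. We show that this clause is false in
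general, and we prove it with the half-strip replaced by a sector of
optimal order.}
\end{quote}

\bigskip
\centerline{\large\bf 1.~Introduction}
\medskip

Weakly coupled bound states on the axis were described for real
potentials in [1]--[4]. Gadyl'shin [5] replaced the potential by an
arbitrary localized operator of second order, which may be nonlocal
and nonsymmetric. According to his theorem, a small eigenvalue exists
exactly when the root $k_\e$ of a certain scalar equation has
positive real part. His proof continues the solutions of the
inhomogeneous equation meromorphically in the frequency, reduces
general right-hand sides to localized ones by a cut-off construction,
and recovers the eigenvalues from the poles of the resolvent. The
scheme was carried over to the plane in [6], and periodic operators
were studied in [7]. In both papers embedded eigenvalues require a
separate argument. For complex potentials, the eigenvalues outside
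$[0,\infty)$ are obtained in [8] from the Birman--Schwinger principle
and Rouch\'e's theorem.

Here we work with the eigenfunction alone. Let the eigenvalue be
$-k^2$, where $\RE k\ge0$. Two first-order integrations represent the
eigenfunction as a constant plus an integral term. Nothing is divided
by $k$ and no exponential decay is used, so discrete, embedded and
threshold eigenvalues are treated together. Unless $|k|$ is at least
of order $\e^{-1}$, the constant determines the integral term, and
this forces $k=k_\e$. Moreover, the eigenfunction is then nearly
constant where the perturbation acts. Hence its exponential tail is
not zero, which forces $\RE k_\e>0$. The converse is a substitution,
and the large eigenvalues are located by an integration by parts. The
only existence theorem we need is the contraction principle.

The ingredients have known sources. Splitting a constant off the
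Green function goes back to Simon [1]. The operators $A$, $T_\e$,
$S_\e$, the equation for $k_\e$ and the energy identity are those of
[5]. An analogue of the set $D_\e$ below appears in [8], and the use
of $|e^{-k|x-y|}|\le1$ to locate complex eigenvalues is familiar from
[9]. A sectorial enclosure of the spectrum, without a rate, is proved
in [7]. Our contribution is the direct argument just described and
the correction of one clause of the theorem (Remark~2.1).

Section~2 defines $k_\e$ and states the theorem, and Section~3 proves
it. The examples of Section~4 show that the correction is necessary
and that our bounds have the right order.

\bigskip
\centerline{\large\bf 2.~Formulation of the main result}
\medskip

Let $Q=(a,b)$ be a bounded interval of length $\ell$. Functions in
$L_2(Q)$ are extended to $\R$ by zero. We write $\|\cdot\|_G$ for the
norm in $L_2(G)$ and put
$$
\|u\|_{j,Q}^2=\sum_{i=0}^j\|u^{(i)}\|_Q^2,\qquad
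\av{g}=\int_\R g\,dx .
$$
Let $\Le:W^2_{2,loc}(\R)\to L_2(Q)$ be linear operators satisfying
$$
\|\Le[u]\|_Q\le C\|u\|_{2,Q}
$$
with a constant $C>0$ independent of $\e>0$. We consider the operator
$$
H_\e=-\frac{d^2}{dx^2}-\e\Le
$$
in $L_2(\R)$ with domain $W_2^2(\R)$. Its set of eigenvalues is
denoted by $\Sigma(H_\e)$.

For $g\in L_2(Q)$ define
$$
A(k)g=-\frac1{2k}\int_Q e^{-k|x-y|}g(y)\,dy,\qquad
B(k)g=\frac12\int_Q\bigg(\int_0^{|x-y|}e^{-kr}dr\bigg)g(y)\,dy .
$$
The operator $B(k)$ is defined for every $k\in\mathbb C$, and
$B(k)g=A(k)g+\av{g}/(2k)$ for $k\ne0$. Thus $T_\e(k)=\Le B(k)$,
acting in $L_2(Q)$, is the operator called $T_\e^{(0)}(k)$ in [5].
Differentiation gives
$$
\begin{aligned}
(B(k)g)'&=\frac12\int_Q\sgn(x-y)\,e^{-k|x-y|}g(y)\,dy,\\
(B(k)g)''&=g-\frac k2\int_Q e^{-k|x-y|}g(y)\,dy .
\end{aligned}\eqno(2.1)
$$
For $\RE k\ge0$ the kernel of $B(k)$ and the two kernels in (2.1) are
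bounded on $Q\times Q$ by $\ell/2$, $1/2$ and $|k|/2$, respectively.
Therefore
$$
\|T_\e(k)\|\le M(1+|k|)\qquad\text{for }\RE k\ge0,\eqno(2.2)
$$
where $M>0$ depends only on $C$ and $\ell$. On any fixed disc
$|k|\le R$ the three kernels and their $k$-derivatives are bounded.
So $T_\e(k)$ is bounded and Lipschitz in $k$ on this disc, uniformly
in $\e$. In particular, the set
$$
D_\e=\{k\in\mathbb C:\ \e\|T_\e(k)\|\le1/2\}
$$
contains any fixed disc once $\e$ is small. For $k\in D_\e$ the
inverse $S_\e(k)=(I+\e T_\e(k))^{-1}$ exists, and $\|S_\e(k)\|\le2$.

\medskip
{\bf Lemma 2.1.} {\it For small $\e$ the equation
$$
k=\frac\e2\av{S_\e(k)\Le[1]}\eqno(2.3)
$$
has exactly one root $k_\e$ in $D_\e$, and
$$
k_\e=\frac\e2\av{\Le[1]}-\frac{\e^2}2\av{T_\e(0)\Le[1]}+O(\e^3).
\eqno(2.4)
$$}

{\bf Proof.} Let $F(k)$ be the right-hand side of (2.3). Since
$\|\Le[1]\|_Q\le C\ell^{1/2}$, we have $|F|\le\e C\ell$ on $D_\e$. For
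small $\e$, then, $F$ maps $D_\e$ into the closed unit disc, which
lies in $D_\e$. On this disc $F$ is a contraction, because
$$
S_\e(k)-S_\e(k')=\e S_\e(k)\big(T_\e(k')-T_\e(k)\big)S_\e(k')
=O(\e|k-k'|).
$$
Hence $F$ has exactly one fixed point $k_\e$, and $k_\e=O(\e)$. It
follows that $S_\e(k_\e)=I-\e T_\e(0)+O(\e^2)$, which gives (2.4).
\qed

\medskip
For any fixed $R$ and small $\e$, this root is the only one in the
disc $|k|<R$, so it is the number $k_\e$ of [5]. As in [5], $\Le$ is
called {\it real} if $\IM\av{\overline u\,\Le[u]}=0$ for all $u$. We
introduce a truncated sector and a half-strip:
$$
\begin{aligned}
K_\e(t)&=\{\lambda:\ \RE\lambda>t,\ |\IM\lambda|<2\e C\RE\lambda\},\\
\Pi_\e(t)&=\{\lambda:\ \RE\lambda>t,\ |\IM\lambda|<\e C\}.
\end{aligned}
$$

{\bf Theorem 2.1.} {\it Let $t(\e)=(5M\e)^{-2}$. For all sufficiently
small $\e$ the following statements hold.
\begin{enumerate}
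\item[\rm1)] If $\RE k_\e\le0$, then
$\Sigma(H_\e)\subset K_\e(t(\e))$.

\item[\rm2)] If $\RE k_\e>0$, then
$\Sigma(H_\e)\setminus K_\e(t(\e))=\{\lambda_\e\}$, and the eigenspace
of $\lambda_\e$ is spanned by $\phi_\e$, where
$$
\lambda_\e=-k_\e^2,\qquad \phi_\e=A(k_\e)S_\e(k_\e)\Le[1].\eqno(2.5)
$$

\item[\rm3)] If $\Le$ is real, then $K_\e(t(\e))$ may be replaced in
{\rm1)} and {\rm2)} by the ray $(t(\e),\infty)$.

\item[\rm4)] It may be replaced by $\Pi_\e(t(\e))$ if
$|\IM\av{\overline u\,\Le[u]}|<C\|u\|_\R^2$ for all nonzero
$u\in W_2^2(\R)$. It may be replaced by $\Pi_\e(t(\e))$, and even by
the empty set, if $\|\Le[u]\|_Q\le C_1\|u\|_{1,Q}$ with $C_1$
independent of $\e$.
\end{enumerate}}

{\bf Remark 2.1.} Theorem 2.1 of [5] consists of statements 1)--3)
with an unspecified $t(\e)\to\infty$ and with $\Pi_\e$ in place of
$K_\e$. The bound $|\IM\lambda|<\e C$ is false in that generality, as
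Example~4.2 shows. The argument for it in [5, Lemma~3.2] would need
$\|\phi\|_{2,Q}\le\|\phi\|_\R$ for eigenfunctions $\phi$, whereas the
ratio of these norms can be of order $|\lambda|$. Every other
assertion of the original theorem is contained in 1)--3), under the
original hypotheses. Statement 4) gives two cases in which the
half-strip is correct too.

\bigskip
\centerline{\large\bf 3.~Proof of Theorem 2.1}
\medskip

{\bf Lemma 3.1.} {\it Let $\RE k\ge0$, $\phi\in W_2^2(\R)$ and
$\phi''-k^2\phi=g\in L_2(Q)$. Then $\phi(x)=\phi(b)e^{-k(x-b)}$ for
$x\ge b$, and there is a constant $c$ such that
$$
\phi=c+B(k)g,\qquad 2kc=-\av{g}.\eqno(3.1)
$$}

{\bf Proof.} The functions $v_\pm=\phi'\pm k\phi$ belong to $L_2(\R)$
and satisfy $v_\pm'=\pm kv_\pm+g$. For $x\ge b$ the function $v_+$ is
a multiple of $e^{kx}$, so it vanishes there. This is the first
assertion. In the same way $v_-=0$ for $x\le a$. Integrating the two
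equations, we get
$$
v_+(x)=-\int_x^\infty e^{-k|x-y|}g(y)\,dy,\qquad
v_-(x)=\int_{-\infty}^x e^{-k|x-y|}g(y)\,dy .
$$
By (2.1), the sum of these formulas says that $\phi'=(B(k)g)'$. Their
difference says that $2k\phi=2kB(k)g-\av{g}$. Together they give
(3.1). \qed

\medskip
{\bf Theorem 3.1.} {\it Let $\e$ be small, $k\in D_\e$ and
$\RE k\ge0$. Then $-k^2\in\Sigma(H_\e)$ if and only if $k=k_\e$ and
$\RE k_\e>0$. In this case the eigenspace is spanned by $\phi_\e$.}

\medskip
{\bf Proof.} Let $H_\e\phi=-k^2\phi$ and $\phi\ne0$. Then Lemma~3.1
holds with $g=-\e\Le[\phi]$. Applying $-\e\Le$ to the first equality
in (3.1), we obtain $g=-\e c\Le[1]-\e T_\e(k)g$, that is,
$$
g=-\e c\,S_\e(k)\Le[1].\eqno(3.2)
$$
Here $c\ne0$, since otherwise $g=0$ and $\phi=0$. After division by
$2c$, the second equality in (3.1) becomes (2.3). Hence $k=k_\e$.
Next, by (3.2) and the bound on the kernel of $B(k)$,
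$$
|\phi(b)-c|=|(B(k)g)(b)|\le\tfrac12\ell^{3/2}\|g\|_Q
\le\e C\ell^2|c|<|c| .
$$
Thus $\phi(b)\ne0$. The tail $\phi(b)e^{-k(x-b)}$ is square
integrable, so $\RE k>0$. Now (3.1) and (3.2) give
$\phi=A(k)g=-\e c\,\phi_\e$.

Conversely, let $\RE k_\e>0$ and $h=S_\e(k_\e)\Le[1]$. By (2.3) we
have $\av{h}=2k_\e/\e$, so $h\ne0$ and
$\phi_\e=B(k_\e)h-\e^{-1}$. By (2.1) and the definition of $h$,
$$
\phi_\e''-k_\e^2\phi_\e=h=\Le[1]-\e T_\e(k_\e)h=-\e\Le[\phi_\e].
$$
So $\phi_\e$ is a nonzero solution of
$H_\e\phi_\e=-k_\e^2\phi_\e$. Near $\pm\infty$ it is a multiple of
$e^{\mp k_\e x}$, and therefore it belongs to $W_2^2(\R)$. \qed

\medskip
{\bf Lemma 3.2.} {\it Let $\e$ be small, $k\notin D_\e$ and
$\RE k\ge0$. If $\lambda=-k^2\in\Sigma(H_\e)$, then
$\lambda\in K_\e(t(\e))$.}

\medskip
{\bf Proof.} By (2.2) we have $\e M(1+|k|)>1/2$, so
$|\lambda|>(4M\e)^{-2}$ for small $\e$. Take an eigenfunction with
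$\|\phi\|_\R=1$ and put $g=\phi''+\lambda\phi=-\e\Le[\phi]$. Since
$\|\phi'\|_\R^2=-\av{\overline\phi\,\phi''}\le\|\phi''\|_\R$, we have
$$
\|g\|_Q\le\e C\big(1+\|\phi''\|_\R\big)
\le\e C\big(1+|\lambda|+\|g\|_Q\big).
$$
For small $\e$ this gives $\|g\|_Q\le\frac32\e C|\lambda|$.
Integration by parts yields
$$
\lambda=\|\phi'\|_\R^2-\e\av{\overline\phi\,\Le[\phi]},\eqno(3.3)
$$
and the last term has modulus at most $\|g\|_Q$. Consequently, for
small $\e$,
$$
\RE\lambda\ge|\lambda|-2\|g\|_Q>\tfrac34|\lambda|>t(\e),\qquad
|\IM\lambda|\le\|g\|_Q<2\e C\RE\lambda ,
$$
as required. \qed

\medskip
We can now finish the proof of Theorem~2.1. Every complex number has
the form $-k^2$ with $\RE k\ge0$, and $|k_\e|^2<t(\e)$ for small $\e$.
So Theorem~3.1 and Lemma~3.2 give 1) and 2). Taking the imaginary part
of (3.3) gives 3) and the first half of 4). In the second half of 4),
the derivative $(B(k)g)''$ does not enter the estimate of $T_\e(k)$,
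so $\|T_\e(k)\|\le C_1\ell(\ell+1)/2$ for $\RE k\ge0$. For small $\e$
the set $D_\e$ then contains this whole half-plane, and Theorem~3.1
accounts for every eigenvalue. \qed

\bigskip
\centerline{\large\bf 4.~Examples}
\medskip

{\bf Example 4.1.} Let $\Le[u]=Vu$, where $V$ is a bounded complex
function supported in $\overline Q$. By statement 4), $H_\e$ has
exactly one eigenvalue if $\RE k_\e>0$ and none otherwise. Formula
(2.4) becomes
$$
k_\e=\frac\e2\av{V}
-\frac{\e^2}4\int_Q\int_QV(x)|x-y|V(y)\,dx\,dy+O(\e^3),
$$
in agreement with [1] and [8]. (A factor $1/2$ is missing from the
coefficient $m_\e^{(2)}$ in formula (2.3) of [5].)

\medskip
{\bf Example 4.2.} This example shows that the half-strip fails in
general. Let $Q=(-1,1)$, and let $\Le[u]$ equal $iu''$ in $Q$ and zero
outside $Q$, so that we may take $C=1$. Fix any $\e>0$. Choose $s$ and
$z_0$ with
$$
s^2=1+i\e,\qquad \IM s>0,\qquad e^{2z_0}=\frac{1-s}{1+s},
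$$
and put $z_n=z_0-i\pi n$, $\kappa_n=sz_n$. Then
$\sinh z_n=-s\cosh z_n$, so the function
$$
u_n(x)=
\begin{cases}
\cosh(z_nx),&|x|\le1,\\
\cosh(z_n)\,e^{-\kappa_n(|x|-1)},&|x|\ge1,
\end{cases}
$$
is continuously differentiable. For large $n$ we have
$\RE\kappa_n=\RE(sz_0)+\pi n\IM s>0$, and so $u_n\in W_2^2(\R)$. Since
$H_\e=-s^2d^2/dx^2$ in $Q$, the function $u_n$ is an eigenfunction
with eigenvalue
$$
\mu_n=-\kappa_n^2=(1+i\e)(\pi n+iz_0)^2 .
$$
As $n\to\infty$, we have $\IM\mu_n\to\infty$ and
$\IM\mu_n/\RE\mu_n\to\e$. Thus infinitely many eigenvalues lie outside
any given horizontal strip, contrary to both alternatives of
Theorem~2.1 of [5]. We also see that the slope $2\e C$ in the
definition of $K_\e$ cannot be lowered below $\e C$.

\medskip
{\bf Example 4.3.} The order of $t(\e)$ cannot be improved either.
Take a nonzero $\chi\in C_0^\infty(Q)$ and set
$$
w=\chi e^{ix/\e},\qquad f=-w''-\e^{-2}w,\qquad
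\Le[u]=\frac{\av{u''\,\overline{w''}}}{\e\|w''\|_Q^2}\,f .
$$
Since $\|f\|_Q=O(\e^{-1})$ and $\e^2\|w''\|_Q\to\|\chi\|_Q$, the
operators $\Le$ satisfy our hypothesis for small $\e$. Also
$\e\Le[w]=f$, so $H_\e w=\e^{-2}w$. Hence $\e^{-2}$ is an embedded
eigenvalue. The fact that embedded eigenvalues can occur for
perturbations of this class is due to [7].

\bigskip
\centerline{\large\bf References}
\medskip

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}

\item {\it B.~Simon.} Ann. Phys. 1976. V.~97. P.~279.

\item {\it M.~Klaus.} Ann. Phys. 1977. V.~108. P.~288.

\item {\it R.~Blankenbecler, M.L.~Goldberger, B.~Simon.} Ann. Phys.
1977. V.~108. P.~69.

\item {\it M.~Klaus, B.~Simon.} Ann. Phys. 1980. V.~130. P.~251.

\item {\it R.R.~Gadyl'shin.} arXiv:math-ph/0202015; Theoret. and Math.
Phys. 2002. V.~132. P.~976. Statements and their numbers are quoted
from the arXiv version.

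\item {\it R.R.~Gadyl'shin.} Theoret. and Math. Phys. 2004. V.~138.
P.~33; arXiv:math-ph/0208025.

\item {\it D.I.~Borisov, R.R.~Gadyl'shin.} Izv. Math. 2008. V.~72.
P.~659; arXiv:math/0609195.

\item {\it J.~Behrndt, M.~Holzmann, P.~Siegl, N.~Weber.} Preprint,
2025. arXiv:2512.01941.

\item {\it A.A.~Abramov, A.~Aslanyan, E.B.~Davies.} J. Phys. A. 2001.
V.~34. P.~57.

\end{enumerate}
\end{document}
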